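\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{lemB}{Lemma B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{On the Law--Okitani recursion for plethysm coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the recursive formula of Law and Okitani for the plethysm coefficients $a^\mu_{\lambda,(m)}$. The formula is obtained by antisymmetrising a polynomial from which one variable is absent and reading off a single coefficient. The same argument gives a recursion for arbitrary plethysm coefficients $a^\mu_{\lambda,\nu}$.
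\end{abstract}

\maketitle

%------------------------------------------------------------
\section{Introduction}

The plethysm coefficient $a^\mu_{\lambda,\nu}$ is the multiplicity of the Schur function $s_\mu$ in $s_\lambda\circ s_\nu$. These numbers govern the composition of Schur functors as well as induction from wreath products to symmetric groups, and describing them combinatorially is Problem 9 on Stanley's list \cite{Sta}.

When $\nu$ has a single part, Law and Okitani found a recursion for $a^\mu_{\lambda,\nu}$, which they applied to Sylow branching coefficients and to stability problems \cite{LO,LO2}. The purpose of this article is to give a short and elementary proof of it. For a partition $\mu$ of length $l(\mu)$, write $\mu'$ for its conjugate and $\hat\mu:=\mu-(1^{l(\mu)})$ for the partition left when its first column is deleted. Coefficients with skew indices are defined in \eqref{eqn:a} below.

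\begin{thmA}[{Law--Okitani \cite[Theorem A]{LO}}]
Suppose that $m,n\ge1$ and $0\le k\le n-1$. If $\lambda\vdash n$, and $\mu\vdash mn$ has exactly $n-k$ parts, then
\[ a^\mu_{\lambda',(m)}=\sum_{i=0}^k(-1)^{k+i}\sum_{\substack{\alpha\vdash k+(m-1)i\\ \beta\vdash i}} a^{\alpha/(k-i)}_{\beta',(m)}\cdot a^{\hat\mu/\alpha}_{\lambda/\beta,(m-1)}. \]
\end{thmA}

The case $k=0$ goes back to Bruns--Conca--Varbaro \cite[Proposition 1.16]{BCV}. The proof of the general case in \cite[\S5.1]{LO} first establishes a factorisation theorem for characters of symmetric groups \cite[Theorem B]{LO}, by a double coset computation and inversion of the Kostka matrix. A determinantal identity and an induction on $k$, with cancellations among Littlewood--Richardson coefficients, then lead to the formula.

We need none of these steps. Instead we deduce Theorem A from the following lemma, whose proof uses only the definition of Schur polynomials as quotients of alternants. Here $\Lambda$ is the ring of symmetric functions and $h_r=s_{(r)}$.

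\begin{lemB}
Let $\mu$ be a partition of length $N\ge1$, and let $f_0,f_1,\dotsc\in\Lambda$, with only finitely many non-zero. Suppose that the polynomial
\[ P:=\sum_{r\ge0}(-x_N)^r f_r(x_1,\dotsc,x_N) \]
does not involve $x_N$. Then
\[ \langle f_0,s_\mu\rangle=\sum_{r\ge N}(-1)^{r-N}\langle h_{r-N}f_r,\,s_{\hat\mu}\rangle. \]
\end{lemB}

The link with Theorem A is that $h_m-x_Nh_{m-1}$, evaluated at $x_1,\dotsc,x_N$, does not involve $x_N$. Hence neither does its plethystic substitution into $s_{\lambda'}$.

Two earlier ideas are close to this argument. First, Colmenarejo, Orellana, Saliola, Schilling and Zabrocki \cite[\S5.1]{COSSZ} expand a plethysm after subtracting a letter from the alphabet. They do so to compute the action of skewing operators, and in particular they obtain the factorisation theorem mentioned above. Our expansions \eqref{eqn:expand} and \eqref{eqn:expand-general} are theirs, with the subtracted letter taken to be one of the variables. Second, Lemma B is a finite-variable counterpart of Bernstein's vertex operator formula \cite[I.5, Example 29]{Mac}, and vertex operators were applied to recurrences for plethysms by Carr\'e and Thibon \cite{CT}. Working in exactly $l(\mu)$ variables allows us to bypass the skewing operators, the factorisation theorem and Bernstein's formula altogether; see Remark~\ref{rem:compare}.

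Section~\ref{sec:prelims} fixes notation and states the textbook facts that we use. Theorem A and Lemma B are proved in Section~\ref{sec:recursion}. In Section~\ref{sec:general}, which is not needed for Theorem A, we replace $(m)$ by an arbitrary partition.

%------------------------------------------------------------
\section{Preliminaries}\label{sec:prelims}

Our reference for symmetric functions is \cite[Chapter I]{Mac}. We take $\Lambda=\Q[p_1,p_2,\dotsc]$, where the $p_r$ are the power sums, with the inner product for which the Schur functions are orthonormal. Skew Schur functions are defined by $\langle s_{\lambda/\beta},f\rangle=\langle s_\lambda,s_\beta f\rangle$ for all $f\in\Lambda$; they vanish unless $\beta\subseteq\lambda$. The algebra involution $\omega$ satisfies $\omega p_r=(-1)^{r-1}p_r$ and $\omega s_{\lambda/\beta}=s_{\lambda'/\beta'}$.

Given $N\ge1$, we write $x=(x_1,\dotsc,x_N)$, and $f(x)$ for the specialisation of $f\in\Lambda$ to these $N$ variables.

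\subsection{Alternants}
Let $\delta:=(N-1,\dotsc,1,0)$. For $u\in\Q[x]$ put
\[ \cA(u):=\sum_{\sigma\in S_N}\sgn(\sigma)\,\sigma(u),\qquad\text{and let}\quad \Delta:=\cA(x^\delta). \]
Multiplication by a symmetric polynomial commutes with $\cA$, and $\cA$ kills any monomial with two equal exponents. The classical definition of Schur polynomials \cite[I, (3.1)]{Mac} is
\begin{equation}\label{eqn:bialternant}
\cA(x^{\gamma+\delta})=\Delta\, s_\gamma(x)\qquad\text{for }l(\gamma)\le N,
\end{equation}
while $s_\gamma(x)=0$ for $l(\gamma)>N$. The only monomial of $\cA(x^{\gamma+\delta})$ with decreasing exponents is $x^{\gamma+\delta}$. Therefore, for $f\in\Lambda$ and $l(\gamma)\le N$,
\begin{equation}\label{eqn:coefficient}
\langle f,s_\gamma\rangle=\text{the coefficient of $x^{\gamma+\delta}$ in $\Delta f(x)$}.
\end{equation}

\subsection{Plethysms}
For $u\in\Q[x]$, let $f\mapsto f[u]$ be the $\Q$-algebra homomorphism $\Lambda\to\Q[x]$ sending each $p_r$ to $u(x_1^r,\dotsc,x_N^r)$. Clearly, if $u$ does not involve $x_N$, then neither does $f[u]$. The plethysm of $f,g\in\Lambda$ is characterised by $(f\circ g)(x)=f[g(x)]$ for all $N$.

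We use two standard rules (see \cite[I.8]{Mac} or \cite{LR}). For $u,v\in\Q[x]$, a partition $\lambda$, and $f\in\Lambda$ homogeneous of degree $r$,
\begin{align}
s_\lambda[u+v]&=\sum_{\beta\subseteq\lambda}s_\beta[u]\,s_{\lambda/\beta}[v],\label{eqn:add}\\
f[-x_Nv]&=(-x_N)^r\,(\omega f)[v].\label{eqn:neg}
\end{align}
Indeed, \eqref{eqn:add} is the expansion $s_\lambda(y,z)=\sum_\beta s_\beta(y)s_{\lambda/\beta}(z)$ in two infinite alphabets \cite[I, (5.9)]{Mac}, specialised by $p_r(y)\mapsto p_r[u]$ and $p_r(z)\mapsto p_r[v]$. It suffices to check \eqref{eqn:neg} for $f=p_r$, where both sides equal $-x_N^r\,p_r[v]$.

Finally, for skew shapes $\phi$, $\theta$ and a partition $\nu$, we set
\begin{equation}\label{eqn:a}
a^\phi_{\theta,\nu}:=\langle s_\theta\circ s_\nu,\,s_\phi\rangle.
\end{equation}
By linearity this is the definition used in \cite{LO}. It includes the case $\nu=(0)=\emptyset$, which occurs in Theorem A when $m=1$: then $s_\nu=h_0=1$, and $s_\eta\circ1$ equals $1$ if $l(\eta)\le1$ and $0$ otherwise.

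%------------------------------------------------------------
\section{The recursive formula}\label{sec:recursion}

We begin with a small case which shows the whole method.

\begin{example}
Let $m=2$, $\lambda'=(3)$ and $\mu=(4,2)$, so that $N=2$ and $\hat\mu=(3,1)$. Since $h_2(x)-x_2h_1(x)=x_1^2$, substituting this polynomial into $h_3$ gives $x_1^6$. Expanding instead by \eqref{eqn:add} and \eqref{eqn:neg}, we find
\[ x_1^6=(h_3\circ h_2)-x_2\,(h_2\circ h_2)\,h_1+x_2^2\,h_2\,s_{(1^2)}-x_2^3\,s_{(1^3)}, \]
with all symmetric functions evaluated at $(x_1,x_2)$. The left-hand side does not involve $x_2$, so Lemma B gives
\[ a^{(4,2)}_{(3),(2)}=\langle h_2s_{(1^2)},s_{(3,1)}\rangle-\langle h_1s_{(1^3)},s_{(3,1)}\rangle=1-0=1. \]
This agrees with $h_3\circ h_2=s_{(6)}+s_{(4,2)}+s_{(2,2,2)}$.\hfill$\lozenge$
\end{example}

\subsection{Proof of Theorem A}
We deduce the theorem from Lemma B, and then prove the lemma.

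\begin{proof}[Proof of Theorem A from Lemma B]
Take $N:=l(\mu)=n-k$. The polynomial $h_m(x)-x_Nh_{m-1}(x)$ is the sum of the monomials of degree $m$ not divisible by $x_N$. Hence $P:=s_{\lambda'}[h_m(x)-x_Nh_{m-1}(x)]$ does not involve $x_N$. By \eqref{eqn:add} and \eqref{eqn:neg},
\begin{equation}\label{eqn:expand}
P=\sum_{i=0}^n(-x_N)^{n-i}f_{n-i}(x),\qquad\text{where}\quad f_{n-i}:=\sum_{\beta\vdash i}(s_{\beta'}\circ h_m)(s_{\lambda/\beta}\circ h_{m-1}).
\end{equation}
In particular $f_0=s_{\lambda'}\circ h_m$. Since $(n-i)-N=k-i$, Lemma B gives
\[ a^\mu_{\lambda',(m)}=\sum_{i=0}^k(-1)^{k-i}\sum_{\beta\vdash i}\big\langle h_{k-i}\,(s_{\beta'}\circ h_m)\,(s_{\lambda/\beta}\circ h_{m-1}),\ s_{\hat\mu}\big\rangle. \]
This is the required formula, because by \eqref{eqn:a} and the definition of skew Schur functions,
\[ h_{k-i}\,(s_{\beta'}\circ h_m)=\sum_{\alpha\vdash k+(m-1)i}a^{\alpha/(k-i)}_{\beta',(m)}\,s_\alpha
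\quad\text{and}\quad
\big\langle s_\alpha\,(s_{\lambda/\beta}\circ h_{m-1}),s_{\hat\mu}\big\rangle=a^{\hat\mu/\alpha}_{\lambda/\beta,(m-1)}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma B]
The monomial $x^\delta x_N^r$ has exponents $(N-1,\dotsc,1,r)$. If $0<r<N$, two of them are equal, so $\cA(x^\delta x_N^r)=0$. If $r\ge N$, an $N$-cycle rearranges them to $(r,N-1,\dotsc,1)=(1^N)+(r-N,0,\dotsc,0)+\delta$, so \eqref{eqn:bialternant} gives
\[ \cA(x^\delta x_N^r)=(-1)^{N-1}\,x_1\cdots x_N\,\Delta\,h_{r-N}(x). \]
As each $f_r(x)$ is symmetric, it follows that
\[ \cA(x^\delta P)=\Delta f_0(x)-x_1\cdots x_N\sum_{r\ge N}(-1)^{r-N}\Delta\,h_{r-N}(x)f_r(x). \]
Now compare coefficients of $x^{\mu+\delta}=x_1\cdots x_N\cdot x^{\hat\mu+\delta}$, a monomial involving all $N$ variables. Since $x^\delta P$ does not involve $x_N$, every monomial on the left omits some variable, so the coefficient there is zero. By \eqref{eqn:coefficient}, the coefficient on the right is
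\[ \langle f_0,s_\mu\rangle-\sum_{r\ge N}(-1)^{r-N}\langle h_{r-N}f_r,s_{\hat\mu}\rangle.\qedhere \]
\end{proof}

\begin{remark}\label{rem:compare}
Let $e_r^\perp$ be the adjoint of multiplication by $e_r=s_{(1^r)}$. The factorisation theorem \cite[Theorem B]{LO}, also obtained in \cite[\S5.1]{COSSZ}, says that the functions in \eqref{eqn:expand} satisfy $f_r=e_r^\perp f_0$. For sequences of this form, the conclusion of Lemma B is the adjoint of the conjugate Bernstein formula
\[ s_\mu=\sum_{j\ge0}(-1)^je_{N+j}\,s_{\hat\mu/(j)}, \]
which comes from the dual Jacobi--Trudi determinant and appears in \cite[\S5.1]{LO}. So Theorem A can also be assembled from those two results. The proof above needs neither, since it never has to identify the $f_r$ as skews of $f_0$.\hfill$\lozenge$
\end{remark}

%------------------------------------------------------------
\section{Application to arbitrary plethysms}\label{sec:general}

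Lemma B applies equally well when $(m)$ is replaced by a partition with $d$ parts. For a tuple of partitions $\underline\gamma=(\gamma^0,\dotsc,\gamma^d)$, put
\[ c^\lambda_{\underline\gamma}:=\langle s_\lambda,s_{\gamma^0}\cdots s_{\gamma^d}\rangle\qquad\text{and}\qquad w(\underline\gamma):=\sum_{j=0}^d j\,|\gamma^j|. \]

\begin{theorem}\label{thm:general}
Let $n\ge1$ and $\lambda\vdash n$, let $\nu$ be a partition of length $d\ge1$, and let $\mu\vdash n|\nu|$ have length $N$. Then
\[ a^\mu_{\lambda,\nu}=\sum_{\underline\gamma\,:\,w(\underline\gamma)\ge N}(-1)^{w(\underline\gamma)-N}\,c^\lambda_{\underline\gamma}\,\Big\langle h_{w(\underline\gamma)-N}\prod_{j=0}^d\big((\omega^js_{\gamma^j})\circ s_{\nu/(1^j)}\big),\ s_{\hat\mu}\Big\rangle. \]
\end{theorem}

\begin{proof}
By \eqref{eqn:neg}, $s_\beta[-x_N]$ equals $(-x_N)^j$ if $\beta=(1^j)$, and is zero if $\beta$ has more than one column. So \eqref{eqn:add} gives
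\[ u:=s_\nu[-x_N+(x_1+\dots+x_N)]=\sum_{j=0}^d(-x_N)^js_{\nu/(1^j)}(x). \]
Neither $u$ nor $s_\lambda[u]$ involves $x_N$. Repeated use of \eqref{eqn:add} and \eqref{eqn:neg} yields
\begin{equation}\label{eqn:expand-general}
s_\lambda[u]=\sum_{\underline\gamma}(-x_N)^{w(\underline\gamma)}\,c^\lambda_{\underline\gamma}\prod_{j=0}^d\big((\omega^js_{\gamma^j})\circ s_{\nu/(1^j)}\big)(x).
\end{equation}
The only term with $w(\underline\gamma)=0$ is $(s_\lambda\circ s_\nu)(x)$. Group the terms by the value of $w(\underline\gamma)$ and apply Lemma B.
\end{proof}

\begin{remark}
Suppose $c^\lambda_{\underline\gamma}\ne0$, so that $\sum_j|\gamma^j|=n$. If $w(\underline\gamma)\ge1$, then $|\gamma^0|<n$. Thus every plethysm on the right of Theorem~\ref{thm:general} has degree less than $n|\nu|$, and the formula is a recursion.

Moreover $w(\underline\gamma)\le nd$, with equality only for $\underline\gamma=(\emptyset,\dotsc,\emptyset,\lambda)$. Hence $a^\mu_{\lambda,\nu}=0$ when $l(\mu)>nd$. When $l(\mu)=nd$ one term remains, and since $s_{\nu/(1^d)}=s_{\hat\nu}$ we obtain
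\[ a^\mu_{\lambda,\nu}=\begin{cases}a^{\hat\mu}_{\lambda,\hat\nu}&\text{if $d$ is even},\\ a^{\hat\mu}_{\lambda',\hat\nu}&\text{if $d$ is odd}.\end{cases} \]
This is the conjugate form of a theorem of de Boeck--Paget--Wildon \cite[Theorem 1.1]{dBPW}. Theorem~\ref{thm:general} therefore contains both their result and, at $d=1$, Theorem A.\hfill$\lozenge$
\end{remark}

%------------------------------------------------------------
\end{document}
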